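\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A ROUGHNESS THRESHOLD FOR REENTRANT WETTING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase diagram of a $2D$ interface attracted by a random self--affine wall is studied rigorously. Transfer matrix calculations by Giugliarelli and Stella indicated that, for every roughness exponent $\zeta>0$, a weakly attractive wall is wet at all temperatures, and that a somewhat stronger attraction produces a wet--pinned--wet sequence on heating. For the same model and wall ensemble we prove both statements when $\zeta>1/2$. When $\zeta<1/2$ we prove that this scenario fails: any positive attraction pins the interface at all sufficiently low $T>0$, although the ground state threshold is strictly positive. The binding free energy is then exponentially small in $1/T$, and so escapes any fixed numerical cutoff.
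\end{abstract}

\maketitle

\section{Introduction}

An interface bound to an attractive substrate can be detached from it by thermal fluctuations \cite{dietrich,forgacs}. For a flat substrate in $2D$ this wetting transition is exactly solvable \cite{chui}, and the attraction $u_c(T)$ needed for binding vanishes as $T\to0$. Much less is established for a self--affine substrate, whose height varies by about $L^\zeta$ over a distance $L$ \cite{li}.

Most work on such substrates has concerned the order of the transition. Transfer matrix results \cite{gs96} and a replica renormalization group analysis \cite{ss} point to first--order wetting when $\zeta$ exceeds $1/2$, the roughness exponent of the free interface. Related rigorous results concern a walk staying above a quenched random walk, without attraction \cite{mm}, and disordered pinning with stretched exponential loop weights \cite{lacoin}.

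The shape of the phase boundary was studied numerically by Giugliarelli and Stella \cite{gs97}. They concluded that, for all $0<\zeta<1$, $u_c(T)$ has a positive limit as $T\to0$ and initially decreases. This implies a range of attractions for which the wall is always wet, followed by a range in which wetting is reentrant. A nonmonotonic boundary was later found for deterministic wedges too \cite{wedge}. For random self--affine walls we know of no proof or correction of this scenario.

Here we decide the question for every wall ensemble of ref.~\cite{gs97} with $\zeta\ne1/2$. The scenario holds for $\zeta>1/2$, where we also bound the decrease of $u_c$ from below. It fails for $\zeta<1/2$, where $u_c(T)=O(T)$.

Three of our tools have familiar antecedents. Pinning is proved by the rare stretch strategy developed for disordered polymers \cite{rare}. Wetting is proved by an induction on scales with a small change of parameters at each step, as in percolation theory \cite{sprinkling}. Local excitations are counted by a pattern theorem in the spirit of refs.~\cite{kesten}. The ingredient specific to the present problem is that distinct portions of the wall rarely have nearly equal maxima.

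Section II defines the model and gives a criterion for pinning. Section III states and derives the phase diagram, and Section IV discusses it. Four auxiliary estimates are proved in the Appendices.

\section{Model and Free Energy}

Fix positive even integers $p<q$ and put
\[
a=(q+p)/2,\qquad b=(q-p)/2,\qquad \zeta=\ln p/\ln q .
\]
The wall $S_x$ is the random version \cite{gs97} of Mandelbrot's construction \cite{mandelbrot}. A rising $0$--block is a unit up step $U$, and a falling one is a unit down step $D$. A rising $(n+1)$--block consists of $a$ rising and $b$ falling $n$--blocks, in uniformly random order. For a falling block $a$ and $b$ are interchanged. Given their order, the sub--blocks are independent. A falling block has the law of the mirror image of a rising one.

An $n$--block has length $q^n$ and net rise $\pm p^n$. By induction it stays within $b(p^n-1)/(p-1)$ of the interval between its end heights. Its height range is therefore at most $qp^n$, and
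\begin{equation}
|S_x-S_y|\le K|x-y|^\zeta,\qquad K=2pq. \label{holder}
\end{equation}
We call a block \emph{extremal} if all its rising sub--blocks come first. This has probability $\theta=\binom qb^{-1}\le1/4$. The two sub--blocks adjacent to the summit of an extremal block are its \emph{heirs}.

An interface is an integer path $h$ with increments $0,\pm1$, and it is admissible if $h\ge S$. On an interval $[x_0,x_1]$, let $n_\perp$ count its vertical steps and let $n_c$ count its contacts, the sites $x\in(x_0,x_1]$ with $h_x=S_x$. The path \emph{touches} the interval if $n_c>0$. Up to a constant, its energy is $n_\perp-un_c$.

Put $\omega=e^{-1/T}$ and $\kappa=u/T$. Let $P_z$ and $E_z$ refer to the free walk started at height $z$, whose increments $0,1,-1$ have probabilities proportional to $1,\omega,\omega$. On an $n$--block define
\begin{equation}
Z(z,z')=E_z\big[e^{\kappa n_c};\,h\ge S,\ h_{q^n}=z'\big],\qquad
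\Psi_n(\kappa)=\ln\sup_z\sum_{z'}Z(z,z')\ge0 .
\end{equation}
With an overbar for the wall average, the binding free energy and the threshold are
\begin{equation}
F(T,u)=\lim_{n\to\infty}q^{-n}\overline{\Psi_n},\qquad
u_c(T)=\sup\{u\ge0:F(T,u)=0\}.
\end{equation}
The limit exists and is the same for both block types, because $\Psi$ is subadditive and the fraction of rising $n$--blocks in an $(n+j)$--block is $(1\pm(p/q)^j)/2$. The wall is wet if $F=0$, and the interface is pinned if $F>0$.

At $T=0$ the corresponding objects are
\begin{equation}
\Phi_n(u)=\max_h\,(un_c-n_\perp)\ge0,\qquad
u_g=\sup\{u:q^{-n}\overline{\Phi_n(u)}\to0\}.
\end{equation}
Maxima are over admissible paths that cross the whole block, with free end heights.

In what follows $c$ and $C$ are positive constants depending only on $p$ and $q$, while $C_T$ may also depend on $T$. Appendix A proves two estimates for the free walk. The first is
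\begin{equation}
P_0(h\ge0\text{ on }[0,\ell],\ h_\ell=0)\ge(1+\omega\ell)^{-C}. \label{bridge}
\end{equation}
For the second, put $s=2\zeta$ if $\zeta<1/2$, and $s=(1+\zeta)/2$ otherwise. Let $\ell=y-x$ be at least a constant $\ell_0$, and let $z-S_x$ and $z'-S_y$ lie in $[0,K\ell^\zeta]$. For every wall, the walk from $(x,z)$ stays admissible and reaches $(y,z')$ with probability at least $e^{-\Lambda(\ell)}$, where
\begin{equation}
\Lambda(\ell)=C\ln\ell+C_T\,\ell^{2\zeta-s}\ln\ln\ell . \label{link}
\end{equation}
We call such a passage a \emph{link}. In all cases $\Lambda(\ell)=o(\ell^\zeta)$. For $\zeta<1/2$ the leading term is logarithmic, with a coefficient independent of $T$.

In ref.~\cite{gs97} the path starts on the wall. This gives the same free energy. Indeed, decomposing at the first contact bounds $e^{\Psi_n}$ by $e^\kappa$ times the largest partition function starting from some $(x,S_x)$. That point can be reached from $(0,S_0)$ by a link, or along the wall if $x<\ell_0$, at a cost $o(q^n)$. Thus $F=-\Delta f$ in the notation of ref.~\cite{gs97}.

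\medskip\noindent\textbf{Lemma 1.} \emph{Let $q^n\ge\ell_0$. Suppose that, with probability at least $\rho$, an $n$--block of one given type has $\ln Z(z,z')\ge G$ for some $z,z'$ not above its maximum. If $G>4\Lambda(q^{n+3}/\rho)$, then $F>0$.}

\smallskip\noindent\emph{Proof.} Call such a block good. Let $N$ be the least integer with $q^{N-n-2}\rho\ge1$, so that $q^N\le q^{n+3}/\rho$. Outside its first and last sub--blocks, an $N$--block contains at least $(q-2)q^{N-n-2}\ge2/\rho$ $n$--blocks of the given type. One of them is good with probability at least $1-e^{-2}>1/2$.

Force the interface onto the wall at the ends of each $N$--block. If there is a good block, reach it and leave it by two links. Otherwise use a single link. This gives $q^NF\ge G/2-2\Lambda(q^N)>0$. \hfill$\square$

\section{Depinning Threshold and Phase Diagram}

\noindent\textbf{Theorem.} \emph{For each pair $p<q$ there is a number $u_*\in(0,1]$ with the following properties.}
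\begin{itemize}
\item[a)] \emph{For every $\zeta$, $u_g\ge u_*$. For $u<u_g$ and all $T>0$,}
\begin{equation}
F(T,u)\le2e^{-(1-u/u_g)/T}. \label{small}
\end{equation}
\item[b)] \emph{If $\zeta<1/2$, then $u_c(T)\le CT$ for all $T>0$.}
\item[c)] \emph{If $\zeta>1/2$, then $u_c(T)\ge cT$ for all $T>0$, and $u_c(T)\to u_*$ as $T\to0$. For all sufficiently small $T>0$,}
\begin{equation}
u_c(T)\le u_*-cT\,e^{-2/(3T)}. \label{dip}
\end{equation}
\end{itemize}

For $\zeta>1/2$, c) shows that $u_R=\inf_{T>0}u_c(T)$ satisfies $0<u_R<u_*$. At fixed $u$ we then have three regimes.
\begin{itemize}
\item[I)] If $u<u_R$, the wall is wet at every temperature.
\item[II)] If $u\ge u_*$, the interface is pinned at low $T>0$ and the wall is wet at high $T$.
\item[III)] If $u_R<u<u_*$, the wall is wet at all sufficiently low and all sufficiently high $T$, and the interface is pinned at some intermediate $T$.
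\end{itemize}
For $\zeta<1/2$, b) excludes the behaviors I) and III) for every $u>0$. The rest of this section proves the theorem.

\subsection{Induction on scales}

Fix $\lambda\in(1,p)$, with $\lambda<p^2/q$ if $\zeta>1/2$. Fix an integer $r$ with $(3q)^{1/r}\le(1+\lambda)/2$. For a function $X$ of a block, let $\|X\|$ be the larger of its $L^r$ norms for the two block types.

Let $M$ be the maximum of an $n$--block, measured from its starting height. Appendix B shows that for each $\epsilon>0$ there are $\delta>0$ and $n_1$ such that, for both types,
\begin{equation}
\sup_y\,\mathrm{Prob}(|M-y|\le\delta p^n)\le\epsilon\qquad(n\ge n_1). \label{ties}
\end{equation}

In an $(n+1)$--block, let $M_1,\dots,M_q$ be the maximal heights of the sub--blocks, measured from a common origin. Call $I\subset\{1,\dots,q\}$ \emph{spread} if $|M_i-M_j|>\delta p^n$ for some $i,j\in I$. An admissible path passes above all these maxima, and descends at least to height $M_i$ if it touches sub--block $i$. Hence a path touching a spread set has height range greater than $\delta p^n$.

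\medskip\noindent\textbf{Lemma 2.} \emph{There are constants $\delta>0$ and $n_1\ge2$ for which the following holds. Let $m\ge n_1$, $A>0$ and $A_n=A\lambda^{n-m}$. Let $X_n\ge0$ be functions of the steps of an $n$--block, with $\|X_m\|\le A$. Suppose that, for $n\ge m$,}
\begin{equation}
X_{n+1}\le R_n+\max_I\Big[\sum_{i\in I}X_n^{(i)}-\frac{qA_n}{\delta}\,\mathbf 1\{I\text{ spread}\}\Big],\qquad\|R_n\|\le\delta A_n, \label{rec}
\end{equation}
\emph{where $X_n^{(i)}$ is evaluated on sub--block $i$. Then $\|X_n\|\le A_n$ for all $n\ge m$.}

\smallskip\noindent\emph{Proof.} Assume $\|X_n\|\le A_n$, write $X_i$ for $X_n^{(i)}$, and let $Y\ge0$ be the maximum in (\ref{rec}). If the maximizing set has at most one element, then $Y\le\max_iX_i$. Otherwise let $X_i\ge X_j$ be its two largest values. Then
\[
Y^r\le(X_i+qX_j)^r\le2X_i^r+CX_j^r ,
\]
and $Y=0$ unless $X_i>A_n/\delta$ or $|M_i-M_j|\le\delta p^n$. In every case,
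\[
Y^r\le2\sum_iX_i^r+C\sum_{i\ne j}X_j^r\Big(\mathbf 1\{X_i>A_n/\delta\}+\mathbf 1\{|M_i-M_j|\le\delta p^n\}\Big).
\]
Condition on the order of the sub--blocks and on sub--block $j$. The two events have probabilities at most $\delta^r$ and $\epsilon$, by Markov's inequality and (\ref{ties}). Therefore
\[
\overline{Y^r}\le\big[2q+Cq^2(\delta^r+\epsilon)\big]A_n^r .
\]
Choose $\epsilon$, and then $\delta\le(\lambda-1)/2$, so that the bracket is at most $3q$. It follows that $\|X_{n+1}\|\le[\delta+(1+\lambda)/2]A_n\le A_{n+1}$. \hfill$\square$

\medskip
We call an admissible path \emph{tight} if each of its vertical steps has both ends on the wall. In the next lemma one may use either all admissible paths or only tight ones. A subscript on a norm indicates the level of the block.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $m\ge n_1$. Let $g,w\ge0$ be path functionals, additive over $m$--blocks, with $g\le n_c$ and with $w=0$ on horizontal paths. Suppose that for each $n\ge m$, outside a set of $(n+1)$--blocks of probability at most $(\delta q^{-n-1})^r$, every path of range greater than $\delta p^n$ has $w\ge c_1p^n$. If $A\ge1$, $\eta\ge0$ and $\|\max(g-\eta w)\|_m\le A$, then}
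\[
\|\max(g-\eta'w)\|_n\le A\lambda^{n-m}\quad(n\ge m),\qquad\eta'=\eta+CAp^{-m}/c_1 .
\]

\noindent\emph{Proof.} Put $\eta_m=\eta$ and $\eta_{n+1}=\eta_n+qA_n/(\delta c_1p^n)$. Since $\lambda<p$, all $\eta_n$ are at most $\eta'$. Let $X_n=\max(g-\eta_nw)$. An untouched sub--block contributes at most zero to $g-\eta_nw$. A path touching exactly the sub--blocks in $I$ therefore satisfies
\[
g-\eta_{n+1}w\le\sum_{i\in I}X_n^{(i)}-(\eta_{n+1}-\eta_n)w .
\]
This gives (\ref{rec}), with $R_n$ equal to $q^{n+1}$ on the exceptional set and zero elsewhere. \hfill$\square$

\subsection{The ground state}

For $w=n_\perp$, Lemma 3 applies with $c_1=\delta$ and no exceptional set. Define
\begin{equation}
u_*=\sup\{u:\liminf_{n\to\infty}p^{-n}\|\Phi_n(u)\|=0\}. \label{ustar}
\end{equation}
The choice $g=n_c$, $\eta=0$, $m=n_1$, $A=q^m$ gives $\|\Phi_n(1/\eta')\|=O(\lambda^n)$, so $u_*>0$. The path $h=S$ shows that $u_*\le1$ and $u_g\le1$.

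Next let $0<u<v<u_*$. Take $g=n_c$, $\eta=1/v$ and $A=1+\|\Phi_m(v)\|/v$. By (\ref{ustar}) we can choose $m$ with $Ap^{-m}$ so small that $\eta'\le1/u$. Hence
\begin{equation}
\|\Phi_n(u)\|=O(\lambda^n)\qquad(u<u_*), \label{sub}
\end{equation}
and in particular $u_g\ge u_*$.

For any $u<v$, an admissible path has $un_c\le(u/v)(\Phi_n(v)+n_\perp)$. Averaging over the free walk gives
\begin{equation}
\Psi_n(u/T)\le\Phi_n(v)/T+2q^n\omega^{1-u/v}. \label{compare}
\end{equation}
Take $v<u_g$, average, divide by $q^n$, and let $n\to\infty$ and then $v\uparrow u_g$. This yields (\ref{small}) and completes a).

We record one more consequence of Lemma 3. Let $N_m$ be the number of $m$--blocks touched by a path. The choice $g=N_m$, $\eta=0$, $A=1$ gives
\begin{equation}
\|\max(N_m-Cp^{-m}n_\perp)\|_n\le\lambda^{n-m}\qquad(n\ge m\ge n_1). \label{touch}
\end{equation}

\subsection{Pinning by rare blocks for $\zeta<1/2$}

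Require that an $n$--block be extremal, that its heirs be extremal, and so on down to level 1. This has probability $\rho=\theta^{2^n-1}$. Such a block has $2^{n-1}$ summits, all at the greatest possible height $M$. For $2\le i\le n$, exactly $2^{n-i}$ pairs of consecutive summits have a smallest common block of level $i$, and their separation is at most $q^i$.

Let the interface start and end at height $M$, stay at or above $M$, and touch every summit. By (\ref{bridge}) and $\omega<1$,
\[
\ln Z(M,M)\ge\kappa2^{n-1}-C\sum_{i=2}^n2^{n-i}\ln(1+q^i)-Cn\ge(\kappa/2-C)\,2^n .
\]
Since $s=2\zeta$, eq.~(\ref{link}) gives $\Lambda(q^{n+3}/\rho)\le C2^n+C_Tn$. If $\kappa$ exceeds a constant independent of $T$, Lemma 1 applies for large $n$ and $F>0$. This proves b).

\subsection{The wet phase for $\zeta>1/2$}

Now $\mu=p^2/q>\lambda$. On an $(n+1)$--block, let $\mathcal E_I$ be the event that the walk is admissible and touches exactly the sub--blocks in $I$. Hoeffding's maximal inequality \cite{hoeffding} states that $P_z(\max_{x\le\ell}|h_x-z|\ge d)\le2e^{-d^2/2\ell}$. For spread $I$ it gives
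\[
P_z(\mathcal E_I)\le2\exp(-\delta^2\mu^n/8q).
\]
For $0<\eta<1$, H\"older's inequality, the Markov property and $\Psi_n\ge0$ imply
\[
E_z\big[e^{(1-\eta)\kappa n_c};\mathcal E_I\big]\le P_z(\mathcal E_I)^\eta\exp\sum_{i\in I}\Psi_n^{(i)}(\kappa).
\]
Sum over the $2^q$ sets $I$. We find that $X_n=\Psi_n(\kappa_n)$ satisfies (\ref{rec}) with
\[
R_n=(q+1)\ln2,\qquad\kappa_{n+1}=(1-\eta_n)\kappa_n,\qquad\eta_n=\frac{8q^2A_n}{\delta^3\mu^n},
\]
provided $A\ge A_0=(q+1)(\ln2)/\delta$ and all $\eta_n<1$. Moreover $\sum_{n\ge m}\eta_n=C_0A\mu^{-m}$ for a constant $C_0$. Lemma 2 thus gives a finite size criterion, with constants independent of $T$. If $m\ge n_1$, $A\ge A_0$ and $C_0A\mu^{-m}<1$, then
\begin{equation}
\|\Psi_m(u/T)\|\le A\quad\Longrightarrow\quad u_c(T)\ge(1-C_0A\mu^{-m})\,u . \label{wet}
\end{equation}

First take $A=A_0$ and fix $m$ with $C_0A_0\mu^{-m}\le1/2$. Since $\Psi_m(\kappa)\le\kappa q^m$, we obtain $u_c(T)\ge A_0q^{-m}T/2$ for every $T$.

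Next fix $u<v<u_*$ and take $m=\lfloor(1-u/v)/(T\ln q)\rfloor$. The last term of (\ref{compare}) is then at most 2. By (\ref{sub}), we can use (\ref{wet}) with $A=O(\lambda^m/T)$, for which $A\mu^{-m}\to0$ as $T\to0$. Letting $u\uparrow u_*$, we obtain
\begin{equation}
\liminf_{T\to0}u_c(T)\ge u_* . \label{liminf}
\end{equation}

\subsection{Dewetting for $\zeta>1/2$}

It remains to prove (\ref{dip}), which together with (\ref{liminf}) also gives the limit in c). We compare the entropy that a ground state loses by confinement with the entropy it gains from local excitations.

\emph{Choice of the ground state.} Among the maximizers of $vn_c-n_\perp$, choose one with the least $\sum_xh_x$. It does not exceed the maximum of the wall, since truncation at that height cannot lower the gain.

It is also tight. Suppose an up step ends strictly above the wall. Then so does the last step of that run of up steps. Lowering the endpoint of this last step by one loses no contact and does not increase $n_\perp$, which contradicts minimality. Thus every up step ends on the wall, and hence also starts on it. Down steps are symmetric.

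\emph{Entropy loss.} Cut the horizontal stretches of a tight path at its contacts, obtaining pieces of lengths $\ell_i$. At most $N_m+1$ pieces are longer than $q^m$, and there are at most $q^{n_1}N_{n_1}+1$ pieces in all. Consequently
\begin{equation}
\sum_i\ln(1+\omega\ell_i)\le C\sum_{m=n_1}^n(N_m+1)\ln(1+\omega q^{m+1})\le C\omega^\zeta n_\perp+Y_n . \label{loss}
\end{equation}
Here $Y_n\ge0$ depends only on the wall, and $\|Y_n\|\le C\sum_mm\lambda^{n-m}\le C\lambda^n$. We used (\ref{touch}) and the bound $\sum_mp^{-m}\ln(1+\omega q^{m+1})\le C\omega^\zeta$, obtained by splitting the sum at $q^m=1/\omega$.

\emph{Entropy gain.} To overcome (\ref{loss}) we need excitations of energy less than $\zeta$. Define
\[
(\nu,\Delta)=\begin{cases}(3,\ |3u_*-2|)&\text{if }b\ge2\text{ and }1/2<u_*<3/4,\\ (2,\ \min\{u_*,2-2u_*\})&\text{otherwise.}\end{cases}
\]
If $b\ge2$, then $\Delta\le1/2$. If $b=1$, then $\Delta\le2/3$, while $\zeta>1/2$ forces $q\ge6$, so that $(q-2)^3>q^2$ and $\zeta>2/3$. In both cases
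\begin{equation}
\Delta<\zeta,\qquad\Delta\le2/3. \label{gap}
\end{equation}

Call the wall segment $D(DU)^{\nu-1}U$ a \emph{trap}. If its ends are at height $H$, it has $\nu$ sites at height $H-1$. We fix an extremal rising $2$--block $W$ as follows:
\begin{itemize}
\item its first $a-2$ sub--blocks are $D^bU^a$;
\item the next is $D^{b-1}U^aD$;
\item the next begins with $(DU)^{\nu-1}UU$;
\item the remaining steps are fixed in any allowed way.
\end{itemize}
This is possible because $b\ge\nu-1$, and $\zeta>1/2$ forces $p\ge4$ and $a\ge5$.

The block $W$ contains a trap with $H=(a-1)p+1$, immediately followed by the first step of $W$ to reach $H+1$. We \emph{mark} that step, and also the corresponding step in the mirror image of $W$. Let $n_W$ be the number of marked wall steps that a path follows. Appendix C shows that all tight paths satisfy
\begin{equation}
n_W\ge c\,n_\perp-Y_n',\qquad\|Y_n'\|\le C\lambda^n, \label{pattern}
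\end{equation}
where $Y_n'\ge0$ depends only on the wall.

Put $u=u_*-\tau$ and $v=u_*+\tau$, with $0<\tau\le T$ and $T$ small. Take the ground state at attraction $v$, and suppose it follows a marked step. By tightness it has height $H$ at both ends of the adjacent trap, and at most $H$ inside. It does not visit $H-2$ there, since removing such a visit gains $2-v>0$. So it either bridges the trap at height $H$, or crosses its interior at height $H-1$.

At attraction $u$, the weights of these two configurations have ratio $e^{\pm(\nu u-2)/T}$. When $\Delta=|\nu u_*-2|$, we take the unused configuration as the excitation. Otherwise $\nu=2$ and $\Delta=u_*<2/3$. Then $v<1$, so the trap is bridged. In this case the excitation moves the interface step that follows the marked step by one site towards the trap, which loses one contact. In all cases the excitation has relative weight at least $e^{-3}e^{-\Delta/T}$.

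\emph{The balance.} Sum over all choices of these excitations. They involve disjoint sets of steps, and only horizontal pieces of length at most 6. Independently, replace each longer piece by an arbitrary walk with the same endpoints that stays at or above it. The resulting paths are distinct and admissible.

The long pieces are controlled by (\ref{bridge}). A rigid piece of length $\ell\le6$ has probability at least $e^{-2\omega\ell}\ge(1+\omega\ell)^{-C}$, and a vertical step has probability at least $\omega e^{-2\omega}$. If $z,z'$ are the end heights of the ground state, we get
\[
\ln Z(z,z')\ge\frac{un_c-n_\perp}{T}-2\omega n_\perp-C\sum_i\ln(1+\omega\ell_i)+c\,e^{-\Delta/T}n_W .
\]
Now $un_c-n_\perp=(u/v)\Phi_n(v)-(2\tau/v)n_\perp$. With (\ref{loss}) and (\ref{pattern}), this gives
\begin{equation}
\ln Z(z,z')\ge\frac{u\,\Phi_n(v)}{vT}+n_\perp\Big[c\,e^{-\Delta/T}-Ce^{-\zeta/T}-\frac{2\tau}{u_*T}\Big]-C(Y_n+Y_n'). \label{balance}
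\end{equation}
By (\ref{gap}), the bracket is nonnegative for all small $T$ if $\tau=c_2Te^{-\Delta/T}$ with $c_2$ a small constant. Fix such a $T$.

Since $v>u_*$, we have $\liminf p^{-n}\|\Phi_n(v)\|>0$. Appendix D deduces that there are $c_v,\rho>0$ such that, for every large $n$ and at least one block type,
\begin{equation}
\mathrm{Prob}\big(\Phi_n(v)\ge c_vp^n\big)\ge2\rho . \label{typical}
\end{equation}
On the other hand, $p^{-n}(Y_n+Y_n')\to0$ in probability. For large $n$, (\ref{balance}) therefore gives $\ln Z(z,z')\ge uc_vp^n/(2vT)$ with probability at least $\rho$. Since $\Lambda(q^{n+3}/\rho)=o(p^n)$, Lemma 1 yields $F(T,u)>0$. Hence
\[
u_c(T)\le u_*-c_2Te^{-\Delta/T}.
\]
This implies (\ref{dip}) and completes the proof of the theorem. \hfill$\square$

\section{Conclusions}

The two sides of $\zeta=1/2$ differ in the cost of reaching a distant favorable region. For $\zeta<1/2$ this cost is logarithmic in the distance, and rare groups of summits of equal height repay it at low $T$. The result is a discontinuity, $\lim_{T\to0}u_c(T)=0<u_g$. For $\zeta>1/2$ the cost grows as a power of the distance, and the wet phase survives at low $T$. Reentrance then occurs because, per vertical step, a bound interface gains an entropy of order at least $e^{-\Delta/T}$ and loses one of order at most $e^{-\zeta/T}$.

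Our result for $\zeta<1/2$ is compatible with the data of ref.~\cite{gs97}, where the wall was classified as wet when $|\Delta f|\le10^{-4}$. By (\ref{small}), every $u<u_g$ passes this test at low enough $T$, even when the interface is pinned.

The positivity of $u_g$ is not a consequence of self--affinity alone. Take $b$ even and $b\ge p$, and use at every level the fixed order $(UD)^{b/2}U^p(DU)^{b/2}$, with $U$ and $D$ interchanged for falling blocks. An $n$--block then has at least $(b+1)^n/2-1$ contacts with the horizontal line through its maximum. Joining neighboring blocks costs only $O(p^n)$ per block, by the construction in Appendix D, so $u_g=0$. For random walls this degeneracy is removed by (\ref{ties}).

Some questions remain open. For $\zeta=1/2$ we have proved only a). For $\zeta>1/2$ we have not shown that $u_*=u_g$, or that regime III) contains exactly two transitions. For $\zeta<1/2$ we have not excluded a nonmonotonic $u_c$ at intermediate temperatures. Our arguments do not determine the order of the transitions.

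\appendix

\section{Estimates for the free walk}

\emph{Proof of (\ref{bridge}).} If $\omega\ell\le1$, use the horizontal path, which has probability at least $e^{-2\omega\ell}$. Otherwise let $J$ be the number of nonzero increments. It is binomial with parameter $\sigma=2\omega/(1+2\omega)\le2/3$. It is even with probability $[1+(1-2\sigma)^\ell]/2\ge1/3$, and exceeds $12\omega\ell$ with probability at most $1/6$. Given $J=2i$, the required event has probability $4^{-i}\binom{2i}{i}/(i+1)\ge(1+J)^{-2}$. The total is at least $(1+12\omega\ell)^{-2}/6$, which suffices.

\emph{Proof of (\ref{link}).} We first claim that, for $|d|\le t$, the walk has displacement $d$ in $t$ steps, and never goes below its chord, with probability at least
\begin{equation}
(t+1)^{-4}\exp[-C_T(1+d^2/t)]. \label{chord}
\end{equation}
For $d\ge0$, prescribe $\max\{0,\lfloor(\sigma t-d)/2\rfloor\}$ down steps, and $d$ more up steps than down steps. The three step counts differ from their means by at most $d+2$. The multinomial probability of given counts is at least $(t+1)^{-3}e^{-t\mathcal D}$, where $\mathcal D$ is the relative entropy of their frequencies \cite{cover}. Bounding $\mathcal D$ by the $\chi^2$ distance gives $\mathcal D\le C_T(d+2)^2/t^2$. Finally, as in ref.~\cite{spitzer}, at least one of the $t$ cyclic shifts of the increments stays above the chord, namely the one starting at a minimum of $h_x-xd/t$. The case $d<0$ follows by reversal.

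Choose $\ell_0\ge16$ so that, for $t\ge\ell_0$, the integer $t'=\lceil t^s\rceil$ satisfies
\[
4Kt^\zeta\le t'\le\min\{t/3,\ t^{(1+s)/2}\}.
\]
Put $t_0=\ell$ and $t_{i+1}=\lceil t_i^s\rceil$, and stop at the first $t_J<\ell_0$. Then $J\le C\ln\ln\ell$ and $\sum_i\ln(t_i+1)\le C\ln\ell$. Define
\[
H_1=\max\{z,z',\max_{[x,y]}S\},\qquad H_i=\max\{z,\max_{[x,x+t_{i-1}]}S\}\quad(2\le i\le J).
\]
These heights are nonincreasing in $i$, and (\ref{holder}) gives $0\le H_i-z\le2Kt_{i-1}^\zeta\le t_i/2$.

Let the walk climb at unit slope to $H_J$ and remain there until $x+t_J$. This is admissible and has probability at least $(\omega/3)^{\ell_0}$. For $i=J-1,\dots,1$, let it go from $(x+t_{i+1},H_{i+1})$ to $(x+t_i,H_i)$ above the chord. Each chord lies above the wall, has slope at most one, and has $d^2/t\le C\ell^{2\zeta-s}$. Make the mirror construction from $(y,z')$, and join the two parts above a horizontal chord at height $H_1$. Multiplying the bounds (\ref{chord}) proves (\ref{link}).

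\section{The maximum of a block}

Rescale a block to unit length and net rise $\pm1$, and continue its subdivision indefinitely. The profiles converge uniformly to a continuous function, with maximum $M_\infty$. The maximum after $n$ subdivisions has the law of $p^{-n}M$. It lies within $\beta p^{-n}$ of $M_\infty$, where $\beta=b/(p-1)$. A continuous distribution function is uniformly continuous, so (\ref{ties}) follows once we show that $M_\infty$ has no atoms.

For a block $B$ of generation $j$, let $Q(B)$ be its higher end height plus $\beta p^{-j}$. The limiting profile on $B$ is at most $Q(B)$. An heir of $B$ has the same value of $Q$. Any other sub--block has $Q\le Q(B)-p^{-j-1}$. The mean number of heirs is $2\theta<1$, so almost surely there is no infinite line of heirs.

Suppose $M_\infty=y$, and take nested blocks $B_j$ containing a maximum point. For infinitely many $j$, $B_{j+1}$ is not an heir of $B_j$, and then $Q(B_j)\ge y+p^{-j-1}$.

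Fix $k$ with $\beta p^{-k}<1/p$. Given the first $j$ subdivisions, any block $B$ of generation $j$ has a line of $k$ successive heirs with probability at least $\theta^k$. In that case its profile exceeds $Q(B)-p^{-j-1}$. So, almost surely on $\{M_\infty=y\}$,
\[
\mathrm{Prob}(M_\infty>y\mid\text{first $j$ subdivisions})\ge\theta^k\quad\text{for infinitely many }j .
\]
By martingale convergence, this conditional probability tends to zero almost surely on the same event. Hence $\mathrm{Prob}(M_\infty=y)=0$.

\section{Counting marked steps}

We verify the range hypothesis of Lemma 3 for tight paths and $w=n_W$. By reflection, it suffices to consider a path on an $(n+1)$--block with $h_{x_2}-h_{x_1}>\delta p^n$ for some $x_1<x_2$. Let $h_{x_1}\le H<h_{x_2}$. The first step of the path to $H+1$ after $x_1$ is a wall step, by tightness. Since $h\ge S$, it is also the wall's first passage to $H+1$ after $x_1$.

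Let $x'$ be the first multiple of $q^2$ not less than $x_1$. Consider the integers $i$ with
\[
h_{x_1}+q^2\le ip^2\le h_{x_2}-q^2 .
\]
For large $n$ there are at least $L=\lceil\delta p^{n-2}/2\rceil$ of them. Let $B_i$ be the first $2$--block after $x'$ that rises from $ip^2$ to $(i+1)p^2$. From $x_1$ until this block begins, the wall is at most $ip^2+b(p+1)<ip^2+q^2$. In particular $B_i$ exists, because the wall reaches $h_{x_2}$.

Since $q<p^2$, we have $b(p+1)\le(a-1)p+1$. If $B_i=W$, its marked step is therefore a first passage after $x_1$, and the path follows it.

Condition on the heights at multiples of $q^2$. For each $x'$, the blocks $B_i$ then have fixed, distinct positions, and each equals $W$ independently with probability $\theta^{q+1}$. By Hoeffding's inequality, fewer than $\theta^{q+1}L/2$ of $L$ consecutive ones equal $W$ with probability at most $e^{-cp^n}$. There are at most $Cq^{2n}$ choices of $x'$ and of the first $i$. So, outside an event of probability $Cq^{2n}e^{-cp^n}$, every tight path of range greater than $\delta p^n$ has $n_W\ge c_1p^n$, with $c_1>0$ constant.

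Apply Lemma 3 with $g=n_c$, $\eta=0$, $A=q^m$ and $m$ a large constant. It gives $\|\max(n_c-Cn_W)\|_n\le C\lambda^n$. Since tight paths have $n_\perp\le n_c$, eq.~(\ref{pattern}) follows.

\section{Fluctuations of the ground state gain}

Let $v\le2$, and write $\Phi(B)$ for the maximal gain on a block $B$. For a $j$--block with sub--blocks $B_1,\dots,B_q$ we claim
\begin{equation}
-Cp^j\le\Phi(B)-\sum_i\Phi(B_i)\le0 . \label{join}
\end{equation}
The upper bound follows by restriction. For the lower bound, take on each $B_i$ a maximizer not exceeding the maximum of $B_i$. Extend it on both sides, descending at unit slope. The pointwise maximum of these $q$ paths is admissible. On $B_i$ it differs from the original path only within distance $qp^j$ of the ends, so the gain changes by at most $Cp^j$.

Up to a constant, $\Phi_n(v)$ is the sum of the differences (\ref{join}) over all constituent blocks of levels $1\le j\le n$. The number of $j$--blocks of each type is deterministic. The contribution of level $j$ is thus distributed as a sum of $q^{n-j}$ independent variables bounded by $Cp^j$. By Hoeffding's inequality and $p^2>q$,
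\[
\big\|\Phi_n-\overline{\Phi_n}\big\|_{L^{2r}}\le C\sum_{j=1}^np^jq^{(n-j)/2}\le Cp^n .
\]
If $v>u_*$, there is $c_v>0$ with $\|\Phi_n\|\ge2c_vp^n$ for all large $n$. For the block type attaining this norm, it follows that $\|\Phi_n\|_{L^{2r}}\le C_v\|\Phi_n\|_{L^r}$, with $C_v$ independent of $n$. The Paley--Zygmund inequality, applied to $\Phi_n^r$, gives
\[
\mathrm{Prob}\big(\Phi_n\ge\|\Phi_n\|/2\big)\ge(1-2^{-r})^2C_v^{-2r},
\]
which proves (\ref{typical}).

\end{document}
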